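\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}[theorem]{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Local estimation of all intrinsic volumes\\ from digital grey-scale images}
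\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Svane constructed local grey-scale estimators for surface area and integrated mean curvature that are asymptotically unbiased when the point spread function is rotation invariant, and asked whether the other intrinsic volumes can be estimated in the same way. We show that every intrinsic volume, and every Minkowski tensor, of an $r$-regular set has a local estimator that converges for each position of the lattice. The point spread function need not be symmetric, continuous or compactly supported. For Gaussian blur we also give explicit estimators for all intrinsic volumes that use only the grey-value histogram and have a bias of second order in the lattice distance. For blurring by a ball, no such histogram estimator exists for $V_{d-3}$.
\end{abstract}

\section{Introduction}
A local algorithm estimates a characteristic of a set $X\subseteq\R^d$ by moving a fixed window across a digital image and adding up weights that depend only on the pixel values in the window. The characteristics of main interest are the intrinsic volumes $V_0,\dots,V_d$. Black-and-white images are poorly suited to this approach. Apart from the volume, no intrinsic volume has an asymptotically unbiased local estimator on the class of convex polytopes \cite{kampf,multigrid}.

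Svane \cite{svane} showed that the situation improves when the image is blurred by a point spread function (PSF) and the weights depend on the grey-values. For rotation invariant PSF's she found asymptotically unbiased estimators for $V_{d-1}$. If the PSF is also continuous with compact support and satisfies a non-degeneracy condition, she found such estimators for $V_{d-2}$ on the class of $r$-regular sets. In the last section of \cite{svane} she asked whether this extends to $V_q$ with $q<d-2$, and expected that more smoothness of the set and the PSF would be needed.

In \cite{tensors} she went on to treat the surface tensors and those mean curvature tensors that do not involve the normal vector, again in the mean and for rotation invariant PSF's. The other mean curvature tensors were left open. The variance of the surface area estimators was studied in \cite{variance}. To our knowledge, these are the strongest results available for this class of algorithms. Convergent estimators of a different kind are known for all Minkowski tensors of sets of positive reach \cite{voronoi,hkp} and for principal curvatures \cite{cll}. They are not local in the above sense, since they use neighbourhoods whose size in pixels grows with the resolution.

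The purpose of this paper is to answer Svane's question and, at the same time, to remove both the rotation invariance and the averaging over lattice positions.

\subsection{Results and applications}
The main result is Theorem~\ref{main} in Section~\ref{general}. It assumes only that the PSF is bounded below on some ball and is at most a constant times $(1+|z|)^{-d-1-\nu}$ for some $\nu>0$. It provides a fixed window with which every integral over $\partial X$ of a continuous function of the normal and the second fundamental form, homogeneous in the latter, can be estimated. The estimators converge on all compact $r$-regular sets, uniformly in the position of the lattice.

In Section~\ref{app1} we deduce that all intrinsic volumes and all Minkowski tensors have multigrid convergent local estimators. This applies, for instance, to images that record the covered fraction of each pixel. For Gaussian blur we give a closed formula based on $3\times\dots\times3$ configurations.

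The estimators in \cite{svane} look at one pixel at a time, and her question can also be asked for this smaller class. The answer then depends on the PSF. We derive higher order formulas in Section~\ref{higher} and apply them in Section~\ref{app2}. For Gaussian blur, an alternating sum of $d-q$ histogram counts estimates $V_q$ with bias $O(a^2)$ on every compact $r$-regular set, where $a$ is the lattice distance. For the uniform PSF on a ball, and for a family of PSF's satisfying all the hypotheses of \cite{svane}, no single-pixel estimator for $V_{d-3}$ is asymptotically unbiased.

Several ingredients have a history. Fitting a paraboloid to volume fractions is an established technique in fluid computations \cite{prost}. Cohen, Dolbeault, Mula and Somacal \cite{cdms,cms} analyse such fits by means of an inverse stability inequality. They prove this inequality for straight edges and pixel averages in the plane, and \cite{cms} obtains higher order recovery from pixel averages by a different scheme. Our Lemma~\ref{stable} is an inequality of this type for paraboloids, for a general PSF and in any dimension. Reading off intrinsic volumes from several values of a Steiner polynomial is the principle behind \cite{voronoi}. The quantile expansion in Lemma~\ref{cf} is of Cornish--Fisher type \cite{cornish}.

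\section{Local digital algorithms}
We use the model of \cite{svane}. Throughout, $d\geq2$. We write $B(x,R)$ for a closed ball, $B(R)=B(0,R)$, $\kappa_i$ for the volume of the unit ball in $\R^i$, and $\Phi$ for the standard normal distribution function. The constant $C$ may change from line to line.

\subsection{Grey-scale images}
Let $\La\subseteq\R^d$ be a lattice whose fundamental cell has volume $1$, and put $\La_c=\La+c$ for $c\in\R^d$. A PSF is a probability density $\rho$ on $\R^d$. The image of a Borel set $X$ at lattice distance $a>0$ is the restriction to $a\La_c$ of
\[
\theta_a^X(x)=a^{-d}\int_X\rho(a^{-1}(z-x))\,dz .
\]
Thus $\theta^X_a(x)$ is the probability that $x+aZ\in X$ when $Z$ has density $\rho$. We abbreviate $\theta^X=\theta_1^X$. The main theorem requires the following of $\rho$.

\begin{property}\label{psf}
There are $C,\nu,c_0>0$ such that $\rho(z)\leq C(1+|z|)^{-d-1-\nu}$ almost everywhere, and $\rho\geq c_0$ almost everywhere on some ball.
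\end{property}

This holds for every continuous PSF with compact support, for every Gaussian, and for the uniform density on any bounded Borel set with interior points.

\subsection{Local estimators and their convergence}
A \emph{window} is a finite set $W\subseteq\La$ containing $0$. The configuration at $z$ is
\[
\theta_a^X(z+aW)=(\theta_a^X(z+aw))_{w\in W}\in[0,1]^W .
\]
We give $[0,1]^W$ the maximum norm $\|\cdot\|$.

\begin{definition}\label{local}
A weight function is a bounded Borel function $f:[0,1]^W\to\R$ that vanishes near $(0,\dots,0)$ and near $(1,\dots,1)$. For $0\leq q\leq d-1$, the associated local estimator is
\[
\hat V(f)_q^{a\La_c}(X)=a^q\sum_{z\in a\La_c}f(\theta_a^X(z+aW)).
\]
It is called a single-pixel estimator if $W=\{0\}$.
\end{definition}

Neither $W$ nor $f$ may depend on $a$ or $X$. Every window fits into a translate of one of the cubical blocks used in \cite{svane}. The vanishing condition gives a constant $D$ such that only points with $\dist(z,\partial X)\leq Da$ contribute. In particular, the sum is finite for compact $X$.

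If $c$ is uniformly distributed in a fundamental cell, then
\begin{equation}\label{mean}
E\hat V(f)_q^{a\La_c}(X)=a^{q-d}\int_{\R^d}f(\theta_a^X(z+aW))\,dz.
\end{equation}
The estimator is \emph{asymptotically unbiased} on a class of sets if \eqref{mean} tends to $V_q(X)$ as $a\to0$ for each $X$ in the class. We call it \emph{multigrid convergent} if it has the stronger property
\[
\lim_{a\to0}\,\sup_{c\in\R^d}\big|\hat V(f)_q^{a\La_c}(X)-V_q(X)\big|=0 .
\]
The volume $V_d$ is estimated by counting the pixels above a threshold, and we do not consider it further.

\subsection{Regular sets}
A closed set $X$ is \emph{$r$-regular} if each $x\in\partial X$ lies in two balls of radius $r$, one contained in $X$ and one whose interior misses $X$. We recall some standard facts about compact $r$-regular sets, see \cite{federer,svane}.

The boundary is a $C^1$ hypersurface with a Lipschitz outer normal $n(x)$. There are $r_0,C>0$, independent of $x\in\partial X$, and functions $\zeta_x$ such that for $\xi\perp n(x)$ and $|\xi|,|s|\leq r_0$,
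\begin{equation}\label{graph}
x+\xi+sn(x)\in X\iff s\leq\zeta_x(\xi),\qquad\text{and}\qquad |\zeta_x(\xi)|\leq C|\xi|^2 .
\end{equation}
The normal is differentiable at $\Ha^{d-1}$-almost every $x$. We extend its derivative $A_x$ to $\R^d$ by $A_xn(x)=0$. Then $A_x$ lies in the space $\Sym$ of symmetric $d\times d$ matrices, its operator norm satisfies $|A_x|\leq r^{-1}$, and
\begin{equation}\label{taylor}
\zeta_x(\xi)=-\tfrac12\ip{A_x\xi}{\xi}+o(|\xi|^2).
\end{equation}

Let $H_i(A)$ be the $i$th elementary symmetric polynomial in the eigenvalues of $A$, with $H_0=1$. The map $(x,t)\mapsto x+tn(x)$, $|t|<r$, parametrizes the open $r$-neighbourhood of $\partial X$ with Jacobian $\sum_{i=0}^{d-1}t^iH_i(A_x)$. We refer to this as the tube formula. The intrinsic volumes are
\begin{equation}\label{Vq}
V_{d-i}(X)=\frac1{i\kappa_i}\int_{\partial X}H_{i-1}(A_x)\,\Ha^{d-1}(dx),\qquad i=1,\dots,d.
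\end{equation}

\section{A formula for curvature integrals}\label{general}
In this section $\rho$ has Property~\ref{psf}. Until Theorem~\ref{main} we also assume that the ball in that property is centred at the origin, and we write it as $B(4\delta)$.

\subsection{Images of paraboloids}
Let $\mathcal P$ be the set of triples $p=(t,u,A)\in\R\times S^{d-1}\times\Sym$ with $Au=0$. Distances in $\mathcal P$ are measured in the norm $|t|+|u|+|A|$. Put
\[
P_p(z)=t+\ip zu+\tfrac12\ip{Az}z,\qquad Q(p)=\{z\in\R^d\mid P_p(z)\leq0\}.
\]
Given a window $W$, let $\Gamma(p)=(\theta^{Q(p)}(w))_{w\in W}$ be the configuration produced by $Q(p)$. For a halfspace it is
\[
\Gamma(t,u,0)=(\theta_u(t+\ip wu))_{w\in W},\qquad \theta_u(t)=\int_{\{\ip zu\leq-t\}}\rho(z)\,dz .
\]

\begin{lemma}\label{slab}
There is a constant $C_\rho$ such that for all $p\in\mathcal P$, $y\in\R^d$ and $\lambda,R\geq0$,
\[
\int_{\{|z-y|\geq R\}}\rho(z-y)\one_{\{|P_p(z)|\leq\lambda(1+|z-y|)^2\}}\,dz\leq C_\rho\lambda(1+R)^{-\nu}.
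\]
In particular, if $P$ is a polynomial with $|P(z)-P_p(z)|\leq\lambda(1+|z-y|)^2$ for all $z$, then
\begin{equation}\label{compare}
|\theta^{\{P\leq0\}}(y)-\theta^{Q(p)}(y)|\leq C_\rho\lambda .
\end{equation}
\end{lemma}

\begin{proof}
We have $P_p(z+su)=P_p(z)+s$. Integrating first along lines parallel to $u$, we see that the set in question meets the shell $2^j\leq1+|z-y|<2^{j+1}$ in volume at most $C\lambda4^j2^{j(d-1)}$. This shell therefore contributes at most $C\lambda2^{-j\nu}$. Summing over the $j\geq0$ with $2^{j+1}>1+R$ gives the first claim. The second follows because $|P_p|\leq|P-P_p|$ on the symmetric difference of $\{P\leq0\}$ and $Q(p)$.
\end{proof}

By \eqref{compare}, the map $p\mapsto\theta^{Q(p)}(y)$ is Lipschitz for each $y$.

\begin{lemma}\label{approx}
Let $X$ be compact and $r$-regular, let $W$ be a window, and let $L>0$. Write $n=n(x)$.
\begin{itemize}
\item[(i)] Uniformly for $x\in\partial X$ and $|y|\leq L$,
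\[
\theta_a^X(x+ay+aW)=\Gamma(\ip yn,n,0)+O(a).
\]
\item[(ii)] Fix a point $x$ at which the normal is differentiable. There are $p_a=(t_a,u_a,A_a)\in\mathcal P$, depending on $y$, such that uniformly for $|y|\leq L$,
\[
(t_a,u_a,a^{-1}A_a)\to(\ip yn,n,A_x),\qquad \theta_a^X(x+ay+aW)=\Gamma(p_a)+o(a).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_a=a^{-1}(X-x)$, so that $\theta_a^X(x+ay)=\theta^{X_a}(y)$. The two tangent balls at $x$ show that $X_a$ and $Q(0,n,0)$ agree outside
\[
\Sigma_a=\{z\mid|\ip zn|\leq a|z|^2/(2r)\}.
\]
For $y$ in a bounded set we have $|z|^2\leq C(1+|z-y|)^2$. Hence Lemma~\ref{slab} with $R=0$ gives (i).

In (ii), the bound $|A_x|\leq r^{-1}$ shows that $X_a$ and $Q(0,n,aA_x)$ also agree outside $\Sigma_a$. We integrate $\rho(z-y)$ over their symmetric difference. The part with $|z-y|\geq R$ contributes at most $Ca(1+R)^{-\nu}$ by Lemma~\ref{slab}. For fixed $R$, the rest has volume $o(a)$ by \eqref{graph} and \eqref{taylor}. Since $\rho$ is bounded and $R$ is arbitrary,
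\begin{equation}\label{osculate}
\theta_a^X(x+ay)=\theta^{Q(0,n,aA_x)}(y)+o(a)
\end{equation}
locally uniformly in $y$.

Next we move the origin to $y$. With $t_a=\ip yn+\frac a2\ip{A_xy}y$,
\[
P_{(0,n,aA_x)}(y+z)=t_a+\ip z{n+aA_xy}+\tfrac a2\ip{A_xz}z .
\]
Let $u_a$ be the unit vector in the direction of $n+aA_xy$, let $\pi_a$ be the orthogonal projection onto $u_a^\perp$, and put $A_a=a\pi_aA_x\pi_a$. Since $A_xy\perp n$, we get $u_a=n+aA_xy+O(a^2)$ and $A_a=aA_x+O(a^2)$. The coefficients of the displayed polynomial in $z$ thus differ from those of $P_{p_a}$ by $O(a^2)$. Now (ii) follows from \eqref{compare} and \eqref{osculate}.
\end{proof}

\subsection{Recovering a paraboloid from a configuration}
If $|t|\leq2\delta$, then each side of the hyperplane $\ip zu=-t$ contains a cap of $B(4\delta)$ of height $2\delta$. So there is a $\beta>0$ such that
\begin{equation}\label{beta}
2\beta\leq\theta_u(t)\leq1-2\beta\qquad\text{for }|t|\leq2\delta,\ u\in S^{d-1}.
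\end{equation}
Choose $T\geq2\delta$ with $\int_{|z|\geq T}\rho<\beta$. For $\eta>0$, define
\[
K_\eta=\{p\in\mathcal P\mid|t|\leq2\delta,\ |A|\leq\eta\},\qquad
K'_\eta=\{p\in\mathcal P\mid|t|\leq T,\ |A|\leq\eta\}.
\]
The map $\Gamma$ need not be injective on $K'_\eta$. For example, when $\rho$ has small support, a hyperplane can lie between two layers of lattice points and produce no grey pixel at all. The points of $K_\eta$, however, can be recovered in a stable way.

\begin{lemma}\label{stable}
There are a window $W_0$ and constants $\eta,c_1>0$ such that for every window $W\supseteq W_0$,
\[
\|\Gamma(p)-\Gamma(p')\|\geq c_1|p-p'|\qquad\text{for all }p\in K_\eta,\ p'\in K'_\eta .
\]
\end{lemma}

\begin{proof}
Enlarging the window cannot decrease the left hand side. Suppose that the inequality fails for $W=\La\cap B(k)$ and $\eta=c_1=1/k$, for every $k$. We obtain $p_k=(t_k,u_k,A_k)\in K_{1/k}$ and $p_k'=(t_k',u_k',A_k')\in K'_{1/k}$ such that $\eps_k=|p_k-p_k'|$ is positive and
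\begin{equation}\label{small}
\theta^{Q(p_k)}(y)-\theta^{Q(p_k')}(y)=o(\eps_k)\qquad\text{for each }y\in\La .
\end{equation}
After passing to a subsequence, $p_k\to(t,u,0)$ and $p_k'\to(t',u',0)$.

We first show that the two limits agree. By \eqref{small} and continuity,
\[
\theta_u(t+\ip yu)=\theta_{u'}(t'+\ip y{u'})\qquad\text{for all }y\in\La.
\]
If $u\neq u'$, the open cone $\{y\mid\ip yu<0<\ip y{u'}\}$ is non-empty and so contains a lattice point. Along its positive multiples the two sides tend to $1$ and $0$, which is impossible. Hence $u=u'$ and $\theta_u(t)=\theta_u(t')$. The function $\theta_u$ is monotone, and strictly so on $(-4\delta,4\delta)$. As $|t|\leq2\delta$, we get $t=t'$. In particular, $\eps_k\to0$.

Along a further subsequence, $\eps_k^{-1}(p_k'-p_k)$ converges to some $(\dot t,\dot u,\dot A)\neq0$. The identities
\[
\ip{u_k'-u_k}{u_k'+u_k}=0,\qquad (A_k'-A_k)u_k'=-A_k(u_k'-u_k),
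\]
together with $A_k\to0$, give $\dot u\perp u$ and $\dot Au=0$. So the polynomials $\Pi_k=\eps_k^{-1}(P_{p_k'}-P_{p_k})$ converge to
\[
\Pi(z)=\dot t+\ip z{\dot u}+\tfrac12\ip{\dot Az}z ,
\]
which is non-zero and invariant under translations along $u$.

Let $\La(u)=\{y\in\La\mid|\ip yu|\leq\delta\}$. We claim that
\begin{equation}\label{growth}
c_0\kappa_{d-1}\delta^{d-1}|\Pi(y)|\leq C_\rho\big(|\nabla\Pi(y)|+|\dot A|\big)\qquad\text{for all }y\in\La(u).
\end{equation}
Fix $y\in\La(u)$ and put $p_k''=(t_k+\eps_k\Pi_k(y),u_k,A_k)$. Then $P_{p_k'}-P_{p_k''}=\eps_k(\Pi_k-\Pi_k(y))$, so \eqref{compare} yields
\[
|\theta^{Q(p_k')}(y)-\theta^{Q(p_k'')}(y)|\leq C_\rho\eps_k\big(|\nabla\Pi_k(y)|+|\nabla^2\Pi_k|\big).
\]
On the other hand, the sets $Q(p_k)$ and $Q(p_k'')$ are nested. For $\xi\perp u_k$ with $|\xi|\leq\delta$, their difference meets the line $y+\xi+\R u_k$ in a segment of length $\eps_k|\Pi_k(y)|$. One endpoint of this segment is $y+\xi-P_{p_k}(y+\xi)u_k$. Since $|P_{p_k}(y+\xi)|\leq3\delta+o(1)$, all these segments lie in $B(y,4\delta)$ when $k$ is large. Hence
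\[
|\theta^{Q(p_k)}(y)-\theta^{Q(p_k'')}(y)|\geq c_0\kappa_{d-1}\delta^{d-1}\eps_k|\Pi_k(y)| .
\]
Combining the last two bounds with \eqref{small} and dividing by $\eps_k$ proves \eqref{growth}.

Every point of $u^\perp$ lies within a bounded distance of $\La(u)$. To see this, let $R$ be the diameter of a fundamental cell. The bounded set $\{\ip yu\mid y\in\La\}\cap[-R,R]$ has a finite $\delta$-dense subset, say $\{\ip yu\mid y\in F\}$ with $F\subseteq\La$ finite. Given $\xi\in u^\perp$, take $y_1\in\La$ with $|y_1-\xi|\leq R$. Then $y_1-y_2\in\La(u)$ for some $y_2\in F$, as required.

Finally, let $j$ be the degree of $\Pi$. If $j=0$, then \eqref{growth} fails at $y=0$. If $j\geq1$, choose $\xi\in u^\perp$ at which the leading homogeneous part of $\Pi$ is non-zero, and choose points $y_s=s\xi+O(1)$ in $\La(u)$. As $s\to\infty$, the left hand side of \eqref{growth} at $y_s$ grows like $s^j$, while the right hand side is $O(s^{j-1})$. This contradiction proves the lemma.
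\end{proof}

We fix this $\eta$ and write $M=[-T,T]\times S^{d-1}\times\{0\}\subseteq K_\eta'$.

\begin{lemma}\label{extend}
Let $W\supseteq W_0$.
\begin{itemize}
\item[(i)] There are Lipschitz maps $\hat u:[0,1]^W\to\R^d$ and $\hat A:[0,1]^W\to\Sym$ such that $\hat u(\Gamma(p))=u$ for $p=(t,u,A)\in K_\eta$, and $\hat A(\Gamma(p))=A$ for $p\in K_\eta\cup M$.
\item[(ii)] Let $\chi:\R\times S^{d-1}\to\R$ be continuous with $\chi(t,u)=0$ for $|t|\geq\delta$. There is a continuous weight function $k_\chi$ such that $k_\chi(v)=0$ when $v_0\notin(\beta,1-\beta)$, and
\[
k_\chi(\Gamma(t,u,0))=\chi(t,u)\qquad\text{for all }(t,u)\in\R\times S^{d-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{stable}, and because $A=0$ on $M$, the prescribed values in (i) define Lipschitz maps on $\Gamma(K_\eta)$ and $\Gamma(K_\eta\cup M)$. A real function $F$ with Lipschitz constant $\ell$ on a subset of $[0,1]^W$ has the Lipschitz extension $v\mapsto\inf_{v'}\{F(v')+\ell\|v-v'\|\}$. We apply this to each coordinate.

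In (ii), Lemma~\ref{stable} shows that $\chi$ is constant on the fibres of $\Gamma|_M$. Since $M$ is compact, $\chi$ induces a continuous function on $\Gamma(M)$. By \eqref{beta}, this function vanishes where $\Gamma(M)$ meets the closed set $\{v\mid v_0\notin(\beta,1-\beta)\}$. Extend it by zero to that set, and then to $[0,1]^W$ by Tietze's theorem. For $|t|>T$, both sides of the required identity are zero by the choice of $T$.
\end{proof}

\subsection{Lattice sums near the boundary}
For $u\in S^{d-1}$, the subgroup $\{\ip yu\mid y\in\La\}$ of $\R$ is either $h(u)\Z$ for some $h(u)>0$, or dense. In the dense case we put $h(u)=0$. We have $h(u)>0$ exactly when $u$ is parallel to a non-zero vector of the dual lattice, and then $u/h(u)$ is such a vector. Hence
\begin{equation}\label{finite}
\{u\in S^{d-1}\mid h(u)\geq\eps\}\text{ is finite for every }\eps>0 .
\end{equation}
For a continuous function $\omega:\R\to\R$ with compact support, define
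\[
\Ri_u\omega(t)=
\begin{cases}
h(u)\sum_{j\in\Z}\omega(t+jh(u))&\text{if }h(u)>0,\\[2pt]
\int_\R\omega&\text{if }h(u)=0.
\end{cases}
\]
The next lemma is a form of Weyl's equidistribution theorem.

\begin{lemma}\label{weyl}
For fixed $u$ and $\omega$, as $L\to\infty$,
\[
\sup_{c\in\R^d}\bigg|\frac1{\kappa_{d-1}L^{d-1}}\sum_{y\in\La_c\cap B(L)}\omega(\ip yu)-\Ri_u\omega(\ip cu)\bigg|\to0 .
\]
\end{lemma}

\begin{proof}
If $h(u)>0$, then $\La\cap u^\perp$ is a lattice in $u^\perp$ with cell volume $1/h(u)$. The set $\La_c$ consists of one translate of it in each hyperplane $\ip yu=\ip cu+jh(u)$. The claim follows by counting points in the boundedly many hyperplanes that contribute.

Let $h(u)=0$. Take a continuous probability density $\varrho$ on $u^\perp$ with compact support, and put
\[
\Omega(c)=\sum_{y\in\La_c}\omega(\ip yu)\,\varrho(y-\ip yuu).
\]
This is a continuous function on $\R^d/\La$ with mean $\int\omega$. The average of $\Omega(c-\xi)$ over $\xi\in u^\perp\cap B(L)$ converges to this mean uniformly in $c$. Indeed, the corresponding statement holds for characters, because no non-zero dual vector is parallel to $u$, and it extends to $\Omega$ by uniform approximation. Finally, $\int_{u^\perp\cap B(L)}\Omega(c-\xi)\,d\xi$ differs from the sum in the lemma by $O(L^{d-2})$. This is because the two expressions weight a point $y$ differently only if it lies within a bounded distance of $u^\perp\cap\partial B(L)$.
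\end{proof}

\begin{lemma}\label{average}
Let $X$ be compact and $r$-regular, and let $I:\partial X\to\R$ be bounded and measurable. For small $a>0$, let $F_a:\R^d\to\R$ be uniformly bounded functions that vanish when $\dist(z,\partial X)>Da$. Suppose that for almost every $x\in\partial X$ there is a continuous, compactly supported $\omega_x$ such that
\[
\Ri_{n(x)}\omega_x\equiv I(x)\qquad\text{and}\qquad F_a(x+ay)\to\omega_x(\ip y{n(x)})
\]
locally uniformly in $y$ as $a\to0$. Then, uniformly in $c$,
\[
a^{d-1}\sum_{z\in a\La_c}F_a(z)\to\int_{\partial X}I\,d\Ha^{d-1}.
\]
\end{lemma}

\begin{proof}
Take arbitrary sequences $a_k\to0$ and $c_k\in\R^d$, and let $S_k$ be the corresponding value of the left hand side. For $L\geq D+1$ and $x\in\partial X$, put
\[
J_{k,L}(x)=\frac1{\kappa_{d-1}L^{d-1}}\sum_{z\in a_k\La_{c_k}\cap B(x,La_k)}F_{a_k}(z).
\]
As $s\to0$, the area of $\partial X\cap B(x,s)$ is $\kappa_{d-1}s^{d-1}(1+o(1))$, uniformly in $x\in\partial X$. If $|z-x|\leq Da_k$, then $B(z,La_k)$ lies between the balls $B(x,(L\pm D)a_k)$. Moreover, only $O(a_k^{1-d})$ lattice points contribute to $S_k$. Interchanging sum and integral therefore gives
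\begin{equation}\label{smear}
\limsup_{k\to\infty}\Big|S_k-\int_{\partial X}J_{k,L}\,d\Ha^{d-1}\Big|\leq\frac CL ,
\end{equation}
with $C$ independent of $L$.

When $k$ is large in terms of $L$, every point $z=x+a_ky$ contributing to $J_{k,L}(x)$ satisfies $|\ip y{n(x)}|\leq D+1$. There are at most $CL^{d-1}$ such points, so $|J_{k,L}|\leq C$, again with $C$ independent of $L$. The functions
\[
e_L(x)=\limsup_{k\to\infty}|J_{k,L}(x)-I(x)|
\]
are thus uniformly bounded. The points $y$ run through a translate of $\La$, so the hypothesis and Lemma~\ref{weyl} show that $e_L\to0$ almost everywhere as $L\to\infty$. By \eqref{smear} and Fatou's lemma,
\[
\limsup_{k\to\infty}\Big|S_k-\int_{\partial X}I\,d\Ha^{d-1}\Big|\leq\frac CL+\int_{\partial X}e_L\,d\Ha^{d-1}.
\]
The right hand side tends to $0$ as $L\to\infty$ by dominated convergence.
\end{proof}

A set may have flat faces parallel to lattice hyperplanes. To measure their area in every position, we need weights whose Riemann sums are exact in all directions at once.

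\begin{lemma}\label{exact}
There is a window $W\supseteq W_0$ with the following property. For every continuous $\varphi:S^{d-1}\to\R$ there is a continuous weight function $f$ such that the functions $\omega_u(t)=f(\Gamma(t,u,0))$ satisfy $\Ri_u\omega_u\equiv\varphi(u)$ for all $u\in S^{d-1}$.
\end{lemma}

\begin{proof}
We first handle the finite set $\mathcal E=\{u\mid h(u)\geq\delta\}$, using a grey-scale version of the hit-or-miss transforms studied in \cite{rataj}. For distinct $e,e'\in\mathcal E$ there is a $w\in\La$ with $\ip we>0>\ip w{e'}$. So for each $e\in\mathcal E$ we can choose a finite non-empty set $W_e\subseteq\La$ such that
\[
\gamma_e(u)=\Big(\min_{w\in W_e}\ip wu\Big)^+
\]
is positive at $e$ and zero on $\mathcal E\setminus\{e\}$. Let $W$ be the union of $W_0$ and all the $W_e$.

Let $G:[0,1]\to[0,1]$ be continuous and non-decreasing, equal to $0$ near $0$ and to $1$ near $1$. Then
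\[
f_e(v)=\Big(G(v_0)-\max_{w\in W_e}G(v_w)\Big)^+
\]
is a continuous weight function. Since $\theta_u$ is non-increasing,
\[
f_e(\Gamma(t,u,0))=G(\theta_u(t))-G(\theta_u(t+\gamma_e(u))).
\]
Applying $\Ri_u$ to this function gives the constant $\gamma_e(u)$. For $h(u)>0$ the sum telescopes, because $\gamma_e(u)\in h(u)\Z$, and for $h(u)=0$ the integral does the same. The function
\[
\psi(u)=\varphi(u)-\sum_{e\in\mathcal E}\frac{\varphi(e)}{\gamma_e(e)}\gamma_e(u)
\]
is continuous and vanishes on $\mathcal E$.

It remains to represent $\psi$. Let $\mathcal B$ be the Banach space of continuous functions on $\R$ that vanish outside $(-\delta,\delta)$, with the supremum norm. Fix $\chi_0\in\mathcal B$ that is positive on $(-\delta,\delta)$ and has integral $1$. The sets
\[
\mathcal C(u)=\{\chi\in\mathcal B\mid\Ri_u\chi\equiv\psi(u)\}
\]
are closed and convex. They are also non-empty. For $u\in\mathcal E$ we have $0\in\mathcal C(u)$. For $u\notin\mathcal E$ the function $\Ri_u\chi_0$ is positive and is $h(u)$-periodic or constant, so $\psi(u)\chi_0/\Ri_u\chi_0\in\mathcal C(u)$.

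The map $\mathcal C$ is lower semicontinuous. That is, if $u_k\to u$ and $\chi\in\mathcal C(u)$, then there are $\chi_k\in\mathcal C(u_k)$ with $\chi_k\to\chi$. To prove this we may assume $u_k\neq u$ for all $k$, and then $h(u_k)\to0$ by \eqref{finite}. Hence $\Ri_{u_k}\chi\to\int\chi=\psi(u)$ and $\Ri_{u_k}\chi_0\to1$, both uniformly. For large $k$ we can therefore take
\[
\chi_k=\chi+\chi_0\,\frac{\psi(u_k)-\Ri_{u_k}\chi}{\Ri_{u_k}\chi_0}.
\]

Michael's selection theorem \cite[Theorem 3.2$''$]{michael} states that a lower semicontinuous map from a paracompact space to the non-empty closed convex subsets of a Banach space has a continuous selection. It gives a continuous function $\chi(t,u)$ with $\chi(\cdot,u)\in\mathcal C(u)$ for all $u$. With $k_\chi$ as in Lemma~\ref{extend}, the required weight function is
\[
f=k_\chi+\sum_{e\in\mathcal E}\frac{\varphi(e)}{\gamma_e(e)}f_e .\qedhere
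\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\rho$ have Property~\ref{psf}. There is a window $W$, depending only on $\rho$ and $\La$, for which the following holds. Let $m\geq0$, and let $\Psi:S^{d-1}\times\Sym\to\R$ be continuous with $\Psi(u,sA)=s^m\Psi(u,A)$ for all $s>0$. Then there is a continuous weight function $f$ such that for every $r>0$, every compact $r$-regular set $X$ and every continuous $g:\R^d\to\R$,
\[
\lim_{a\to0}a^{d-1-m}\sum_{z\in a\La_c}g(z)f(\theta_a^X(z+aW))=\int_{\partial X}g(x)\Psi(n(x),A_x)\,\Ha^{d-1}(dx)
\]
uniformly in $c\in\R^d$.
\end{theorem}

\begin{proof}
Let $z_0$ be the centre of the ball in Property~\ref{psf}. The grey-value at $z$ for $\rho$ equals the grey-value at $z+az_0$ for $\rho(\cdot+z_0)$. As $c$ is arbitrary, we may assume that the ball is centred at $0$, at the cost of replacing $g(z)$ by $g(z-az_0)$ in the sum. Take $W$ from Lemma~\ref{exact}. We shall apply Lemma~\ref{average} with
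\[
F_a(z)=a^{-m}g(z-az_0)f(\theta_a^X(z+aW)),\qquad I(x)=g(x)\Psi(n(x),A_x).
\]
The condition on the support of $F_a$ holds for every weight function $f$.

Suppose first that $m=0$. By continuity, $\Psi(u,A)=\Psi(u,0)$. Take $f$ from Lemma~\ref{exact} with $\varphi=\Psi(\cdot,0)$. The $F_a$ are uniformly bounded. By Lemma~\ref{approx}(i) and the continuity of $f$,
\[
F_a(x+ay)\to g(x)\,\omega_{n(x)}(\ip y{n(x)})
\]
locally uniformly in $y$. So Lemma~\ref{average} applies.

Now let $m>0$. Extend $\Psi$ continuously to $\R^d\times\Sym$ by $\Psi(su,A)=s\Psi(u,A)$ for $s\geq0$. Let $\chi_0$ be as in the previous proof, and let $k$ be the function given by Lemma~\ref{extend}(ii) for $\chi(t,u)=\chi_0(t)$. Define
\[
f(v)=k(v)\,\Psi(\hat u(v),\hat A(v)).
\]
Writing $v=\theta_a^X(z+aW)$, we then have
\begin{equation}\label{Fa}
F_a(z)=g(z-az_0)\,k(v)\,\Psi(\hat u(v),a^{-1}\hat A(v)).
\end{equation}

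If $k(v)\neq0$, then $\theta_a^X(z)\in(\beta,1-\beta)$. By the choice of $T$, this forces $z=x'+atn(x')$ for some $x'\in\partial X$ and $|t|\leq T$. By Lemma~\ref{approx}(i), $v$ is then within $O(a)$ of $\Gamma(M)$. Since $\hat A$ is Lipschitz and vanishes on $\Gamma(M)$, we get $|\hat A(v)|\leq Ca$. Hence the last factor in \eqref{Fa} is uniformly bounded wherever $k(v)\neq0$, and the $F_a$ are uniformly bounded.

Fix a point $x$ at which the normal is differentiable, put $n=n(x)$, and let $z=x+ay$ with $y$ in a bounded set. By Lemma~\ref{approx}(i), $k(v)\to\chi_0(\ip yn)$ uniformly in $y$. On the set $|\ip yn|\geq\delta$ it follows that $F_a(x+ay)\to0$ uniformly. On the set $|\ip yn|\leq\delta$, the parameter $p_a$ from Lemma~\ref{approx}(ii) lies in $K_\eta$ for small $a$, and $v=\Gamma(p_a)+o(a)$. Lemma~\ref{extend}(i) then gives $\hat u(v)\to n$ and $a^{-1}\hat A(v)\to A_x$ uniformly. Altogether,
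\[
F_a(x+ay)\to\omega_x(\ip yn),\qquad\text{where }\omega_x=I(x)\chi_0 ,
\]
locally uniformly in $y$.

It remains to check that $\Ri_{n(x)}\omega_x\equiv I(x)$ for almost all $x$. This is clear when $h(n(x))=0$. By \eqref{finite}, only countably many directions $u$ have $h(u)>0$. The derivative of a Lipschitz map vanishes almost everywhere on each of its level sets. Hence $A_x=0$ at almost every $x$ with $h(n(x))>0$. At such a point $I(x)=0$, because $m>0$, and so $\omega_x=0$ as well. Lemma~\ref{average} completes the proof.
\end{proof}

\begin{remark}
Suppose that $0<\theta_u(t)<1$ for all $t$ and $u$, as for a Gaussian. By Lemma~\ref{approx}(i), the configurations that contribute for small $a$ lie in a fixed compact subset of $(0,1)^W$. After multiplication by a cut-off function, $f$ therefore has compact support in $(0,1)^W$, as is required in \cite{tensors}.
\end{remark}

\section{Applications to intrinsic volumes and tensors}\label{app1}
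\subsection{General point spread functions}
Take $g=1$, $m=d-1-q$ and $\Psi(u,A)=H_m(A)/((d-q)\kappa_{d-q})$ in Theorem~\ref{main}. By \eqref{Vq}, this answers the question in \cite{svane}.

\begin{corollary}\label{allV}
Let $\rho$ have Property~\ref{psf} and let $0\leq q\leq d-1$. There is a local estimator for $V_q$, with a continuous weight function, that is multigrid convergent on the compact $r$-regular sets for all $r>0$. In particular, it is asymptotically unbiased on these sets and its variance tends to zero.
\end{corollary}

For $q\leq d-1$, the Minkowski tensors of $X$ are constant multiples of
\[
\int_{\partial X}x^j\,n(x)^l\,H_{d-1-q}(A_x)\,\Ha^{d-1}(dx),\qquad j,l\geq0,
\]
where the products are symmetric tensor products. Each coordinate is a finite sum of integrals of the kind in Theorem~\ref{main}. As in \cite{tensors}, the weights must now be allowed to depend on the position.

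\begin{corollary}
If $\rho$ has Property~\ref{psf}, then each of these tensors has a multigrid convergent local estimator on the compact $r$-regular sets, with weights that are polynomial in the position.
\end{corollary}

\subsection{A closed formula for Gaussian blur}
Let $\La=\Z^d$ with standard basis $e_1,\dots,e_d$, and let
\begin{equation}\label{gauss}
\rho(z)=(2\pi\sigma^2)^{-d/2}\exp(-|z|^2/(2\sigma^2)).
\end{equation}
In \cite{tensors}, the normal is estimated by inverting the halfspace profile and taking first differences. For the Gaussian, second differences give the curvature.

Let $\ell(z)$ be the value of $-\sigma\Phi^{-1}(\theta_a^X(z))$ truncated to $[-5,5]$, and let $G(s)=\min\{s^+,1\}$. Write $\partial_iF(z)=F(z+ae_i)-F(z)$, and let $\partial^2\ell$ be the matrix with entries $\partial_i\partial_j\ell$.

\begin{corollary}
For $0\leq q\leq d-1$, the local estimator
\[
\frac{a^q}{(d-q)\kappa_{d-q}}\sum_{z\in a\La_c}H_{d-1-q}(\partial^2\ell(z))\sum_{i=1}^d\partial_i\ell(z)\,\partial_i(G\circ\ell)(z)
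\]
with window $\{0,1,2\}^d$ is multigrid convergent for $V_q$ on the compact $r$-regular sets.
\end{corollary}

\begin{proof}
Put $m=d-1-q$, and let $F_a(z)$ be $a^{-m}$ times the term indexed by $z$. This term is given by a weight function, so it vanishes unless $z=x+atn(x)$ with $x\in\partial X$ and $|t|\leq D$. By Lemma~\ref{approx}(i), the value of $\ell(z+ay)$ before truncation is $t+\ip y{n(x)}+O(a)$ for bounded $y$. The inner sum therefore vanishes unless $-1-O(a)\leq t\leq2+O(a)$. In that case none of the values used is truncated when $a$ is small, since they all have $|y|\leq2$. Hence $\partial^2\ell(z)=O(a)$, and the $F_a$ are uniformly bounded.

Let the normal be differentiable at $x$, put $n=n(x)$, and let $Z$ be a standard Gaussian vector. Since $A_xn=0$, \eqref{osculate} reads
\[
\theta_a^X(x+ay)=E\,\Phi\Big(-\sigma^{-1}\big(\ip yn+\tfrac a2\ip{A_x(y+\sigma Z)}{y+\sigma Z}\big)\Big)+o(a).
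\]
A first order expansion in $a$ gives, locally uniformly in $y$,
\[
-\sigma\Phi^{-1}(\theta_a^X(x+ay))=\ip yn+\tfrac a2\big(\ip{A_xy}y+\sigma^2\tr A_x\big)+o(a).
\]
So $F_a(x+ay)\to\omega_x(\ip yn)$ locally uniformly, where
\[
\omega_x(t)=H_m(A_x)\sum_{i=1}^dn_i\big(G(t+n_i)-G(t)\big),\qquad n_i=\ip{e_i}n .
\]
Telescoping as in Lemma~\ref{exact} gives $\Ri_n\omega_x\equiv H_m(A_x)\sum_in_i^2=H_m(A_x)$. The claim follows from Lemma~\ref{average} and \eqref{Vq}.
\end{proof}

\section{Higher order formulas}\label{higher}
By \eqref{mean}, the mean of a single-pixel estimator is determined by the volumes of the superlevel sets of $\theta_a^X$. In \cite{svane} these are expanded to second order in $a$. We now go further for two kinds of PSF.

\subsection{The Gaussian case}
The essential point in the following lemma is the bound on the degrees.

\begin{lemma}\label{cf}
Let $N\geq1$, and let $Y$ be a real random variable with $E|Y|^{N+1}\leq K$. There are polynomials $p_1,\dots,p_N$ with $\deg p_j\leq j-1$, whose coefficients are universal polynomials in $EY,\dots,EY^N$, such that $t_N=\tau+\sum_{j=1}^N\eps^jp_j(\tau)$ satisfies
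\[
|E\,\Phi(t_N-\eps Y)-\Phi(\tau)|\leq C\eps^{N+1}
\]
for $\tau\in\R$ and $0<\eps\leq1$. The constant $C$ depends only on $N$, $K$ and $\tau$.
\end{lemma}

\begin{proof}
All derivatives of $\Phi$ are bounded. So for all real $s$,
\[
\Phi(\tau+s)-\Phi(\tau)=\Phi'(\tau)\sum_{i=1}^Nb_i(\tau)s^i+O(|s|^{N+1}),
\]
where $b_i=\Phi^{(i)}/(i!\,\Phi')$ is a polynomial of degree $i-1$ and $b_1=1$. Insert
\[
s=\eps(p_1-Y)+\eps^2p_2+\dots+\eps^Np_N
\]
and take expectations. We choose the $p_j$ recursively so that the coefficients of $\eps,\dots,\eps^N$ vanish. This means $p_1=EY$ and
\[
p_j=-\sum_{i=2}^jb_i\,E\big([\eps^j]s^i\big)\qquad\text{for }j\geq2,
\]
where $[\eps^j]$ extracts the coefficient of $\eps^j$. For $i\geq2$, the coefficient $[\eps^j]s^i$ involves only $Y$ and $p_1,\dots,p_{j-1}$. By induction it has degree at most $j-i$ in $\tau$, and hence $\deg p_j\leq j-1$. The remaining terms, including $E|s|^{N+1}$, are $O(\eps^{N+1})$ by the moment bound.
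\end{proof}

\begin{theorem}\label{steiner}
Let $\rho$ be the Gaussian \eqref{gauss}, let $X$ be compact and $r$-regular, and let $N\geq1$. There are polynomials $R_{l,a}$ with $\deg R_{l,a}\leq l-2$, whose coefficients stay bounded as $a\to0$, such that for every $\tau\in\R$,
\[
\Ha^d(\{\theta_a^X>\Phi(-\tau)\})=\sum_{i=0}^d\kappa_iV_{d-i}(X)(\sigma a\tau)^i+\sum_{l=2}^{N+1}a^lR_{l,a}(\tau)+O(a^{N+2}).
\]
\end{theorem}

\begin{proof}
Put $\eps=\sigma a$, and let $Z$ be a standard Gaussian vector. Choose $D>|\tau|+1$ so large that the probability of $|Z|\geq D$ is less than $\Phi(-|\tau|)$. A point at distance at least $\eps D$ from $\partial X$ then belongs to the superlevel set exactly when it belongs to $X$.

For $x\in\partial X$, write $Z=Z'+Z_nn(x)$ with $Z'\perp n(x)$. Put $Y=\eps^{-2}\zeta_x(\eps Z')$ if $\eps|Z'|\leq r_0$, and $Y=0$ otherwise. Then $Y$ is independent of $Z_n$, and $|Y|\leq C|Z'|^2$ by \eqref{graph}. In particular, each moment of $Y$ is bounded uniformly in $x$ and $\eps$.

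Let $|t|\leq D$. Unless $|Z|\geq r_0/\eps-D$, the point $x+\eps tn(x)+\eps Z$ lies in $X$ exactly when $t+Z_n\leq\eps Y$. Hence, uniformly in $x$ and $t$,
\[
1-\theta_a^X(x+\eps tn(x))=E\,\Phi(t-\eps Y)+O(\eps^{N+1}).
\]
On $[-D,D]$, the derivative of $t\mapsto E\,\Phi(t-\eps Y)$ has a positive lower bound that is independent of $x$ and of $\eps\leq1$. Let $t_N=t_N(x,\eps,\tau)$ be given by Lemma~\ref{cf}. For small $\eps$, it follows that $x+\eps tn(x)$ lies in the superlevel set if $t<t_N-C\eps^{N+1}$, and lies outside it if $t>t_N+C\eps^{N+1}$. By the tube formula, the volume of the superlevel set is
\[
V_d(X)+\sum_{i=1}^d\frac1i\int_{\partial X}(\eps t_N)^iH_{i-1}(A_x)\,\Ha^{d-1}(dx)+O(\eps^{N+2}).
\]

Now $\eps t_N=\eps\tau+\sum_j\eps^{j+1}p_j(\tau)$ with $\deg p_j\leq j-1$. So $(\eps t_N)^i$ is $(\eps\tau)^i$ plus a sum of terms of the form $\eps^l$ times a polynomial in $\tau$ of degree at most $l-2$. The coefficients of these polynomials are measurable in $x$ and uniformly bounded. By \eqref{Vq}, the terms $(\eps\tau)^i$ give the first sum in the theorem. The other terms give the second sum when $l\leq N+1$, and are absorbed in the error otherwise.
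\end{proof}

The polynomials $R_{l,a}$ are allowed to depend on $a$, and we do not claim that they converge. This is why no further smoothness of $\partial X$ is needed.

\subsection{PSF's supported on a ball}
For $\alpha\geq0$, let $\rho^{(\alpha)}$ be the PSF proportional to $(1-|z|^2)^\alpha\one_{\{|z|<1\}}$. The case $\alpha=0$ is the uniform PSF on the unit ball. The halfspace profile $\theta_u$ does not depend on $u$, and we call it $\vartheta$. On $(-1,1)$, its derivative is a negative multiple of $(1-t^2)^\gamma$, where $\gamma=\alpha+\frac{d-1}2$. Put $b=2\gamma+2$.

\begin{theorem}\label{third}
Let $d\geq3$ and $\rho=\rho^{(\alpha)}$, and let $X$ be a compact domain with $C^\infty$ boundary. Put $v_a(\tau)=\Ha^d(\{\theta_a^X>\vartheta(\tau)\})$ and
\[
J(X)=\int_{\partial X}\Big(\frac{b+1}{4b^2}H_1^2+\frac1{2b}H_2\Big)\,d\Ha^{d-1}.
\]
There is a polynomial $R$, independent of $a$, such that
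\[
v_a(\tau)=V_d(X)+2a\tau V_{d-1}(X)+a^2R(\tau)+a^3\big(\kappa_3V_{d-3}(X)\tau^3+J(X)(\tau^3-\tau)\big)+O(a^4).
\]
The error bound holds in the $C^1$ norm on each compact subinterval of $(-1,1)$.
\end{theorem}

\begin{proof}
Fix $x\in\partial X$ and put $n=n(x)$. All bounds below are uniform in $x$. Write a random vector with density $\rho$ as $Z=\sqrt{1-S^2}\,U-Sn$, where $S\in(-1,1)$ and $U$ lies in the unit ball of $n^\perp$. Since $1-|Z|^2=(1-S^2)(1-|U|^2)$, the variables $S$ and $U$ are independent. Their densities are proportional to $(1-s^2)^\gamma$ and $(1-|\xi|^2)^\alpha$, and $\vartheta(t)$ is the probability that $S\geq t$.

Let $t$ range over a compact subinterval of $(-1,1)$, and let $a$ be small. By \eqref{graph}, $x+atn+aZ\in X$ exactly when
\[
S+a^{-1}\zeta_x\big(a\sqrt{1-S^2}\,U\big)\geq t .
\]
The function $(a,\xi)\mapsto a^{-1}\zeta_x(a\xi)$ is smooth across $a=0$ and vanishes there. So the second term is uniformly $O(a)$, and so is its derivative in $S$ away from $S=\pm1$. By the implicit function theorem, the condition is equivalent to $S\geq s$ for a smooth function $s=s(a,t,U)$.

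Let $Y=\frac12\ip{A_xU}U$, and let $C_3$ be the cubic term in the Taylor expansion of $\zeta_x$. Then
\begin{align*}
s&=t+a(1-s^2)Y-a^2(1-s^2)^{3/2}C_3(U)+O(a^3)\\
&=t+a(1-t^2)Y-a^2\big(2t(1-t^2)Y^2+(1-t^2)^{3/2}C_3(U)\big)+O(a^3).
\end{align*}
We have $\theta_a^X(x+atn)=E\vartheta(s)$. Using $EC_3(U)=0$ and $\vartheta''/\vartheta'=-2\gamma t/(1-t^2)$, we find
\begin{align*}
\vartheta^{-1}(\theta_a^X(x+atn))&=Es+\frac{\vartheta''(t)}{2\vartheta'(t)}\Var s+O(a^3)\\
&=t+a(1-t^2)EY-a^2t(1-t^2)\big(2EY^2+\gamma\Var Y\big)+O(a^3).
\end{align*}
This function is smooth in $(a,t)$ and increasing in $t$. It takes the value $\tau$ at
\[
t(a,\tau)=\tau-a(1-\tau^2)EY+a^2(\gamma+2)\tau(1-\tau^2)\Var Y+O(a^3).
\]
Since $t(a,\tau)$ is smooth, this expansion can be differentiated in $\tau$. By Lemma~\ref{approx}(i), the level $\vartheta(\tau)$ is crossed only for $t$ near $\tau$. The tube formula therefore gives
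\[
v_a(\tau)=V_d(X)+\sum_{i=1}^d\frac{a^i}i\int_{\partial X}t(a,\tau)^iH_{i-1}\,d\Ha^{d-1}.
\]
The terms of order at most two have the stated form. The coefficient of $a^3$ is
\[
\int_{\partial X}\Big(\tfrac13\tau^3H_2+(\tau^3-\tau)\big(H_1EY-(\gamma+2)\Var Y\big)\Big)\,d\Ha^{d-1}.
\]

In orthonormal coordinates on $n^\perp$, beta integrals give $EU_i^2=1/b$ and $EU_i^4=3EU_i^2U_j^2=3/(b(b+2))$ for $i\neq j$. Since $\tr A_x^2=H_1^2-2H_2$, we obtain
\[
EY=\frac{H_1}{2b},\qquad\Var Y=\frac{(b-1)H_1^2-2bH_2}{2b^2(b+2)} .
\]
As $\gamma+2=(b+2)/2$, the expression $H_1EY-(\gamma+2)\Var Y$ is the integrand of $J(X)$. Together with \eqref{Vq}, this proves the theorem.
\end{proof}

\section{Applications of the higher order formulas}\label{app2}
\subsection{Histogram estimators for Gaussian blur}
For an interval $I\subseteq(0,1)$, let $N_I$ be the number of points $z\in a\La_c$ with $\theta_a^X(z)\in I$.

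\begin{corollary}\label{histogram}
Let $\rho$ be the Gaussian \eqref{gauss}, let $0\leq q\leq d-1$, and put $k=d-q$. Fix $\lambda>0$ and let $\beta_j=\Phi((\frac k2-j)\lambda)$ for $j=0,\dots,k$. The single-pixel estimator
\[
\hat V_q=\frac{a^q}{k!\,\kappa_k(\sigma\lambda)^k}\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}jN_{(\beta_{j+1},\beta_j]}
\]
satisfies $E\hat V_q(X)=V_q(X)+O(a^2)$ for every compact $r$-regular set $X$.
\end{corollary}

\begin{proof}
Put $\tau_j=(j-\frac k2)\lambda$, and define the central difference
\[
\Delta v=\sum_{j=0}^k(-1)^{k-j}\binom kjv(\tau_j).
\]
Let $v_a(\tau)$ be the volume in Theorem~\ref{steiner}. By \eqref{mean}, $EN_{(\beta_{j+1},\beta_j]}=a^{-d}(v_a(\tau_{j+1})-v_a(\tau_j))$. Hence
\[
E\hat V_q(X)=\frac{\Delta v_a}{k!\,\kappa_k(\sigma a\lambda)^k}.
\]
The functional $\Delta$ annihilates polynomials of degree less than $k$, and $\Delta\tau^k=k!\lambda^k$. The symmetry $\tau_{k-j}=-\tau_j$ gives $\Delta\tau^{k+1}=0$. Apply Theorem~\ref{steiner} with $N=k$. All the $R_{l,a}$ then have degree less than $k$, so
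\[
\Delta v_a=k!\,\kappa_k(\sigma a\lambda)^kV_{d-k}(X)+O(a^{k+2}).\qedhere
\]
\end{proof}

For $k=1$ and $k=2$, these estimators have the form proposed in \cite{svane}. The first new case is $k=3$.

\begin{example}
In $\R^3$, let $N_1,N_2,N_3$ count the voxels in the three consecutive grey-value intervals with endpoints $\Phi(\pm\lambda/2)$ and $\Phi(\pm3\lambda/2)$. Then
\[
\frac{N_1-2N_2+N_3}{8\pi\sigma^3\lambda^3}
\]
estimates the Euler characteristic with bias $O(a^2)$.
\end{example}

\subsection{A limitation of single-pixel estimators}
Rotation invariance alone does not give a result like Corollary~\ref{histogram}. Note that for $\alpha>0$, the PSF $\rho^{(\alpha)}$ satisfies all the assumptions under which $V_{d-1}$ and $V_{d-2}$ are estimated in \cite{svane}.

\begin{corollary}\label{nogo}
Let $d\geq3$, $\alpha\geq0$ and $\rho=\rho^{(\alpha)}$. No single-pixel estimator for $V_{d-3}$, in the sense of Definition~\ref{local}, is asymptotically unbiased on the compact domains with $C^\infty$ boundary.
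\end{corollary}

\begin{proof}
Suppose that $f$ is the weight function of such an estimator, and put
\[
\mathcal L(v)=\int_{-1}^1f(\vartheta(\tau))v'(\tau)\,d\tau .
\]
By \eqref{mean}, the mean of the estimator is $a^{-3}\mathcal L(v_a)$. Since $f\circ\vartheta$ has compact support in $(-1,1)$, we may insert the expansion in Theorem~\ref{third}. The limit can be finite only if $\mathcal L(\tau)=\mathcal L(R)=0$. Asymptotic unbiasedness then means that
\[
\mathcal L(\tau^3)\big(\kappa_3V_{d-3}(X)+J(X)\big)=V_{d-3}(X)
\]
for all $X$. Taking $X$ to be a ball shows that $\mathcal L(\tau^3)\neq0$. By \eqref{Vq}, it follows that $\int_{\partial X}H_1^2$ is a fixed multiple of $\int_{\partial X}H_2$.

Now let $X$ be the closed $\eps$-neighbourhood of a unit sphere $S^{d-2}$ in a hyperplane. Its surface area is of order $\eps$. One principal curvature equals $1/\eps$, and the others are bounded. As $\eps\to0$, the integral of $H_1^2$ tends to infinity while that of $H_2$ stays bounded. This is a contradiction.
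\end{proof}

These PSF's have Property~\ref{psf}. So Corollary~\ref{allV} would be false if the window were required to be a single pixel, even for rotation invariant PSF's and convergence in the mean.

\section{Discussion}
On $r$-regular sets, a fixed window of grey-values carries enough information to estimate every intrinsic volume. What the construction needs is knowledge of the PSF, not any symmetry of it. A single pixel suffices in the mean for Gaussian blur, but not for every rotation invariant PSF.

The results have limitations. The window in Theorem~\ref{main} comes from a compactness argument, and we give no bound on its size and no rate of convergence. The curvature enters the grey-values at order $a$, so the proof uses them with accuracy $o(a)$. It does not cover a fixed number of grey levels or a fixed level of noise. The estimators in Corollary~\ref{histogram} need only finitely many thresholds, but that result concerns the mean alone and says nothing about the variance.

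Two cases seem to need other ideas. The Airy pattern in the plane decays like $|z|^{-3}$, which is exactly the borderline excluded by Property~\ref{psf}. For sets with edges and corners, a paraboloid is no longer an adequate local model, and we do not know whether local grey-scale estimators for $V_q$ with $q\leq d-2$ can converge on all convex bodies.

\begin{thebibliography}{99}
\small

\bibitem{cll} D.~Coeurjolly, J.-O.~Lachaud and J.~Levallois, Multigrid convergent principal curvature estimators in digital geometry. \emph{Comput. Vis. Image Underst.} 129 (2014), 27--41.

\bibitem{cdms} A.~Cohen, M.~Dolbeault, O.~Mula and A.~Somacal, Nonlinear approximation spaces for inverse problems. arXiv:2209.09314.

\bibitem{cms} A.~Cohen, O.~Mula and A.~Somacal, High order recovery of geometric interfaces from cell-average data. arXiv:2402.00946.

\bibitem{cornish} E.~A.~Cornish and R.~A.~Fisher, Moments and cumulants in the specification of distributions. \emph{Rev. Inst. Internat. Statist.} 5 (1938), 307--320.

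\bibitem{federer} H.~Federer, Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

\bibitem{voronoi} D.~Hug, M.~Kiderlen and A.~M.~Svane, Voronoi-based estimation of Minkowski tensors from finite point samples. \emph{Discrete Comput. Geom.} 57 (2017), 545--570.

\bibitem{hkp} D.~Hug, M.~A.~Klatt and D.~Pabst, Minkowski tensors for point clouds and voxelized data: robust, asymptotically unbiased estimators. arXiv:2502.00092.

\bibitem{kampf} J.~Kampf, A limitation of the estimation of intrinsic volumes via pixel configuration counts. \emph{Mathematika} 60 (2014), 485--511.

\bibitem{rataj} M.~Kiderlen and J.~Rataj, On infinitesimal increase of volumes of morphological transforms. \emph{Mathematika} 53 (2006), 103--127.

\bibitem{michael} E.~Michael, Continuous selections. I. \emph{Ann. of Math.} 63 (1956), 361--382.

\bibitem{prost} Y.~Renardy and M.~Renardy, PROST: a parabolic reconstruction of surface tension for the volume-of-fluid method. \emph{J. Comput. Phys.} 183 (2002), 400--421.

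\bibitem{svane} A.~M.~Svane, Estimation of intrinsic volumes from digital grey-scale images. \emph{J. Math. Imaging Vision} 49 (2014), 352--376. arXiv:1309.3842.

\bibitem{multigrid} A.~M.~Svane, On multigrid convergence of local algorithms for intrinsic volumes. \emph{J. Math. Imaging Vision} 49 (2014), 148--172. arXiv:1310.1783.

\bibitem{tensors} A.~M.~Svane, Estimation of Minkowski tensors from digital grey-scale images. \emph{Image Anal. Stereol.} 34 (2015), 51--61. arXiv:1401.7790.

\bibitem{variance} A.~M.~Svane, Asymptotic variance of grey-scale surface area estimators. \emph{Adv. in Appl. Math.} 62 (2015), 41--73. arXiv:1401.0808.

\end{thebibliography}

\end{document}
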